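\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Bd}{\overline{Bd}}
\newcommand{\PBD}{\mathcal{P}_{\overline{\mathcal{BD}}}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Linear dynamics and multiple recurrence: the optimal condition on the scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family $(\lambda_nT^n)_n$ has property $\PBD$ if every non-empty open set is visited by one of its orbits with positive upper Banach density. Costakis and Parissis, and later Puig, deduced multiple recurrence of $T$ from properties of this kind when $|\lambda_n|$ varies slowly. We determine all sequences of non-zero scalars for which $\PBD$ forces multiple recurrence. They are those which are not lacunary on any set of positive upper Banach density along which they decay at most exponentially. For these sequences the recurrence takes place along a minimal idempotent of $\beta\N$. For every other sequence there is a counterexample on $\ell^1$. The same condition is necessary and sufficient for Puig's characterization of reiteratively hypercyclic families.
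\end{abstract}

KEYWORDS: \emph{multiple recurrence, reiterative hypercyclicity, essential idempotent, cocycle}

\section{Introduction}

By Szemer\'edi's theorem, an orbit which visits an open set with positive density visits it along long arithmetic progressions. Costakis and Parissis \cite{CP} asked what is left of this for an operator $T$ when only a rescaled orbit $(\lambda_nT^nx)_n$ is known to return. They obtained multiple recurrence of $T$ when $|\lambda_n/\lambda_{n+k}|\to1$ for some $k$, and they showed that the value $1$ is optimal among sequences for which this limit exists. Puig \cite{Puig} passed to upper Banach density and to convergence in density, and he located the return times in an essential idempotent of $\beta\N$.

In this paper we replace slow variation by a condition which is both necessary and sufficient. It allows $|\lambda_n|$ to oscillate without bound. In that case the recurrence does not come from Szemer\'edi's theorem. We obtain it by adding up pieces of an orbit around deep local maxima of its norm, and we find these maxima by ergodic theory.

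\subsection{Preliminaries and main results}

Throughout, $T$ is a bounded operator on a complex separable infinite-dimensional Banach space $X$, the letters $U,V$ denote non-empty open subsets of $X$, and $\lambda=(\lambda_n)_{n\ge1}$ is a sequence of non-zero complex numbers. We put
\[
c_n=\log|\lambda_n|,\qquad N_\lambda(x,U)=\{n\in\N:\lambda_nT^nx\in U\}.
\]
The upper Banach density of $F\subseteq\N$ is $\Bd(F)=\lim_L\frac1L\sup_n|F\cap(n,n+L]|$. The family $(\lambda_nT^n)_n$ has \emph{property $\PBD$} if for each $U$ there is $x$ with $\Bd(N_\lambda(x,U))>0$. It is \emph{reiteratively hypercyclic} if one $x$ serves for all $U$. For $r\in\N$ let
\begin{align*}
M_r(U)&=\Big\{k\in\N:\ \bigcap_{j=0}^rT^{-jk}U\neq\emptyset\Big\},\\
R_r(x,U)&=\Big\{k\in\N:\ \Bd\Big(N_\lambda\Big(x,\bigcap_{j=0}^rT^{-jk}U\Big)\Big)>0\Big\}\subseteq M_r(U).
\end{align*}
The operator $T$ is \emph{topologically multiply recurrent} if no $M_r(U)$ is empty.

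An idempotent of $(\beta\N,+)$ is \emph{essential} if all its members have positive upper Banach density, and $\D$ is the set of these idempotents. A set is $IP^*$ if it belongs to every idempotent. Every left ideal of $\beta\N$ contains a minimal idempotent. Members of minimal idempotents are piecewise syndetic, so minimal idempotents are essential; see \cite{HS}.

Following \cite{Puig}, $T$ is \emph{topologically $\D$-recurrent with respect to $\lambda$} if there is $p\in\D$ such that each $U$ admits a vector $x$ with $R_r(x,U)\in p$ for all $r$. It is \emph{$\D$-reiteratively hypercyclic with respect to $\lambda$} if moreover $x$ can be chosen independently of $U$.

\begin{theorem}[Puig \cite{Puig}]\label{puig}
Suppose that, for all $k$ in some member of an essential idempotent,
\begin{equation}\label{slow}
\Bd\{n:|c_{n+k}-c_n|>\epsilon\}=0\quad\text{for every }\epsilon>0.
\end{equation}
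Then, for every $T$:

(a) $(\lambda_nT^n)_n$ has property $\PBD$ if and only if $T$ is topologically $\D$-recurrent with respect to $\lambda$;

(b) $(\lambda_nT^n)_n$ is reiteratively hypercyclic if and only if $T$ is $\D$-reiteratively hypercyclic with respect to $\lambda$.
\end{theorem}

Cardeccia and Muro \cite{CM} later weakened the assumption on the return sets in the theorem of \cite{CP}, keeping the slow variation of $\lambda$. Li, Ruan and Yang \cite{LRY} solved a different problem: they described the sequences for which $(\lambda_nT^n)_n$ and $T$ always have the same recurrent vectors. The condition which governs our problem is the following.

\begin{definition}
A set $F\subseteq\N$ is \emph{admissible} if $\Bd(F)>0$ and there is $C$ such that $c_b-c_a\ge-C(b-a)$ for all $a<b$ in $F$. The sequence $\lambda$ is \emph{lacunary on $F$} if $|c_b-c_a|\ge1$ for all $a<b$ in $F$. We say that $\lambda$ satisfies (NL) if it is lacunary on no admissible set.
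\end{definition}

Our main result reads as follows.

\begin{theorem}\label{main}
For any sequence $\lambda$ of non-zero complex numbers the following are equivalent.

i) $\lambda$ satisfies (NL).

ii) For every $X$ and $T$, the family $(\lambda_nT^n)_n$ has property $\PBD$ if and only if there is $p\in\D$ such that $\bigcup_{x\in X}R_r(x,U)\in p$ for all $U$ and $r$.

iii) For every $X$ and $T$, the family $(\lambda_nT^n)_n$ is reiteratively hypercyclic if and only if $T$ is $\D$-reiteratively hypercyclic with respect to $\lambda$.

iv) Every $T$ for which $(\lambda_nT^n)_n$ has property $\PBD$ is topologically multiply recurrent.

v) Every $T$ on $\ell^1$ for which $(\lambda_nT^n)_n$ is reiteratively hypercyclic satisfies $M_2(U)\ne\emptyset$ for all $U$.

In ii) and iii) the idempotent can be taken minimal.
\end{theorem}

For sequences with bounded ratios the condition is a familiar one.

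\begin{corollary}\label{ratios}
If $\sup_n|c_{n+1}-c_n|<\infty$, then i)--v) hold if and only if $|\lambda_{n+k}/\lambda_n|^{1/k}\to1$ as $k\to\infty$, uniformly in $n$.
\end{corollary}

Another example is $\lambda_n=2^{s(n)}$, where $s(n)$ is the sum of the binary digits of $n$. It satisfies (NL), because $s$ takes $O(\log L)$ values on any interval of length $L$. It satisfies \eqref{slow} for no $k$, because $s(n+k)-s(n)=s(k)$ whenever $n$ is a multiple of a power of $2$ larger than $k$.

Statement iii) is exactly Theorem \ref{puig}(b). Statement ii) differs from Theorem \ref{puig}(a) in that $x$ may depend on $k$ and $r$. The next two results deal with this point.

Call a finite set an \emph{$M$-plateau} if $|c_b-c_a|\le M$ for all its elements $a,b$. A class of finite sets \emph{occurs densely in $F$} if there is $\kappa$ such that, for all $L$ and $N$, the set $F\cap(N,\infty)$ contains a member of the class with $L$ elements and diameter at most $\kappa L$. We say that $F$ \emph{has plateaus} if, for some $M$, the $M$-plateaus occur densely in $F$.

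\begin{theorem}\label{plateau}
Suppose that every admissible set has plateaus. Then $(\lambda_nT^n)_n$ has property $\PBD$ if and only if each $U$ admits a vector $x$ such that $R_r(x,U)$ is $IP^*$ for all $r$. The hypothesis holds whenever $(c_n)_n$ is the sum of a bounded sequence and a sequence satisfying \eqref{slow} for a single $k\in\N$.
\end{theorem}

This contains Theorem \ref{puig}(a), with every idempotent in place of one. It also covers all sequences which are bounded and bounded away from zero, such as $2+\sin n$. On the other hand, the dependence of $x$ on $k$ in ii) cannot be removed in general.

\begin{proposition}\label{example}
There are a sequence $\lambda$ satisfying (NL) and an operator $T$ on a Hilbert space such that $(\lambda_nT^n)_n$ has property $\PBD$, but $T$ is not topologically $\D$-recurrent with respect to $\lambda$.
\end{proposition}

The conditions on $\lambda$ are therefore related as follows, and neither the first nor the third arrow can be reversed.
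\[
\eqref{slow}\ \Longrightarrow\
\begin{matrix}\text{admissible sets}\\ \text{have plateaus}\end{matrix}
\ \Longrightarrow\
\begin{matrix}\text{Theorem \ref{puig}(a)}\\ \text{holds for all }T\end{matrix}
\ \Longrightarrow\ \text{(NL)}\ \Longleftrightarrow\ \text{ii)--v)}.
\]
We do not characterize the third condition in this chain; see Question \ref{question}.

\section{Families with property $\PBD$}

\subsection{Cocycles attached to a return set}

We need a version of Furstenberg's correspondence principle \cite{Fu}.

\begin{lemma}\label{model}
Let $\Bd(F)>0$ and let $\gamma:\N\to\R$ satisfy $\gamma(n+1)-\gamma(n)\ge-C$. There are an invertible ergodic probability preserving system $(\Omega,\mu,S)$, a set $A$ with $\mu(A)>0$ and a measurable $\phi:\Omega\to[-C,\infty]$ with the following property. For each $\omega\in\Omega$ there is a sequence $n_s\to\infty$ such that, for all $m\in\Z$,
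\begin{equation}\label{corr}
1_F(n_s+m)\to1_A(S^m\omega),\qquad \gamma(n_s+m+1)-\gamma(n_s+m)\to\phi(S^m\omega).
\end{equation}
\end{lemma}

\begin{proof}
Extend $\xi(n)=(1_F(n),\gamma(n+1)-\gamma(n))$ arbitrarily to a point of the compact metrizable space $(\{0,1\}\times[-C,\infty])^\Z$. Let $S$ be the shift and $\Omega$ the set of limit points of $S^n\xi$ as $n\to\infty$. Define $A$ and $\phi$ by $\omega(0)=(1_A(\omega),\phi(\omega))$; then \eqref{corr} holds. Take a weak$^*$ limit of the empirical measures of $\xi$ along intervals realizing $\Bd(F)$. It is invariant, it is carried by $\Omega$, and it gives mass $\Bd(F)$ to the clopen set $A$. Let $\mu$ be an ergodic component with $\mu(A)>0$.
\end{proof}

We call this system a \emph{model} of $(F,\gamma)$. Put $\phi_n=\sum_{m=0}^{n-1}\phi\circ S^m$ and $\phi_{-n}=-\phi_n\circ S^{-n}$ for $n\ge0$. Then \eqref{corr} gives $\gamma(n_s+m)-\gamma(n_s)\to\phi_m(\omega)$ for all $m\in\Z$. The function $\phi$ is a \emph{coboundary} if $\phi=u\circ S-u$ a.e.\ for a finite measurable function $u$.

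For $\delta>0$, a finite set is an \emph{ascending $\delta$-ramp} if $c_b-c_a\ge\delta(b-a)$ for all its elements $a<b$. It is a \emph{descending $\delta$-ramp} if $c_b-c_a\le-\delta(b-a)$ for all $a<b$. The set $F$ \emph{has ramps} if, for some $\delta$, the $\delta$-ramps of one of the two types occur densely in $F$. Keeping every $P$-th element of a ramp shows that $P$-separated ramps then occur densely too, for each $P$.

\begin{lemma}\label{cases}
Suppose that $|\gamma(n)-c_n|\le M_0$ for $n\in F$, and consider a model of $(F,\gamma)$. If $\int\phi\,d\mu\ne0$ (the value $+\infty$ is allowed), then $F$ has ramps. If $\phi$ is a coboundary, then $F$ has plateaus.
\end{lemma}

\begin{proof}
Let $\int\phi\ne0$ have sign $\pm$. By the ergodic theorem there are $\delta>0$, an integer $P\ge2M_0/\delta$ and a set $A'\subseteq A$ of positive measure on which $\pm\phi_n>2\delta n$ for all $n\ge P$. Choose $\omega$ whose visits to $A'$ have positive density, and keep every $P$-th visit time: $m_1<m_2<\cdots$. Then $m_L=O(L)$. By \eqref{corr}, for large $s$ the set $n_s+\{m_1,\dots,m_L\}$ lies in $F$, and its elements $a<b$ satisfy
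\[
\pm(c_b-c_a)\ge2\delta(b-a)-2M_0\ge\delta(b-a).
\]
If $\phi=u\circ S-u$, take instead a set $A'\subseteq A$ of positive measure on which $|u|\le M$. The same argument gives $(2M+2M_0+1)$-plateaus.
\end{proof}

We shall use Atkinson's theorem \cite{At}: if $\phi$ is integrable with mean zero over an ergodic system and $\mu(A)>0$, then for each $\epsilon>0$ there is $n\ne0$ with $\mu(A\cap S^{-n}A\cap\{|\phi_n|<\epsilon\})>0$.

\begin{lemma}\label{ramps}
Condition (NL) fails if and only if some admissible set has ramps.
\end{lemma}

\begin{proof}
Let $\lambda$ be lacunary on an admissible set $F$. Let $\gamma$ agree with $c$ on $F$, be affine between consecutive elements of $F$, and be constant before $\min F$. Its increments are bounded below, so $(F,\gamma)$ has a model. If $\int\phi=0$, Atkinson's theorem and \eqref{corr} give $a\ne b$ in $F$ with $|c_b-c_a|<1$, which is impossible. So $F$ has ramps by Lemma \ref{cases}.

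Conversely, $\lambda$ is lacunary on any $P$-separated $\delta$-ramp with $\delta P\ge1$. It is therefore enough to prove the following.

\textbf{Fact 1:} If $F$ contains arbitrarily large finite sets $E$ of diameter at most $\kappa|E|$, on each of which $\lambda$ is lacunary, then $\lambda$ is lacunary on a subset of $F$ of positive upper Banach density.

Suppose that a finite set $G\subseteq F$ on which $\lambda$ is lacunary has been chosen. Take $E$ as above with $|E|\ge4|G|$. At most $2|G|$ elements $b\in E$ satisfy $|c_b-c_a|<1$ for some $a\in G$. Add the other elements of $E$ to $G$ and repeat. The union has upper Banach density at least $1/(2\kappa)$.
\end{proof}

\textbf{Proof of Corollary \ref{ratios}, given Theorem \ref{main}.}
Let $|c_{n+1}-c_n|\le C$, so that every set of positive upper Banach density is admissible. If $\sup_n|c_{n+k}-c_n|=o(k)$, a set on which $\lambda$ is lacunary has $o(k)$ elements in each interval of length $k$, and (NL) holds. Otherwise there are $\delta>0$ and pairs $n,k$, with $k$ arbitrarily large, such that $|c_{n+k}-c_n|\ge\delta k$. Then $[n,n+k]$ contains at least $\delta k/(C+1)$ integers on which $\lambda$ is lacunary, and Fact 1 applies. \qed

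\medskip
The next lemma treats the cocycles left out by Lemma \ref{cases}. It says that, at suitable scales, a typical point lies below almost all its neighbours on both sides.

\begin{lemma}\label{valley}
Let $(\Omega,\mu,S)$ be invertible and ergodic. Let $\phi\in L^1(\mu)$ have mean zero and not be a coboundary. Then for almost every $\omega$ and every $M>0$,
\begin{align}
\lim_{N\to\infty}\frac1N\,\#\{|n|\le N:|\phi_n(\omega)|\le M\}&=0,\label{band}\\
\liminf_{N\to\infty}\frac1N\,\#\{|n|\le N:\phi_n(\omega)\le M\}&=0.\label{below}
\end{align}
\end{lemma}

\begin{proof}
Statement \eqref{band} and Fact 2 below belong to the standard theory of cocycles (see \cite{Sc}), and we recall the arguments.

The map $(\omega,t)\mapsto(S\omega,t+\phi(\omega))$ preserves $\mu\otimes dt$. By Birkhoff's theorem for $\sigma$-finite measures, the ergodic averages of the indicator of $\Omega\times[-M-1,M+1]$ converge a.e.\ to an invariant integrable function $f\ge0$. Suppose that $f\ne0$. Then $\int f(\omega,t)\,dt$ is a positive constant, by ergodicity. The least median $u(\omega)$ of the measure $f(\omega,t)\,dt$ satisfies $u\circ S=u+\phi$, which is excluded. So $f=0$. Taking $|t|\le1$, and arguing in the same way for $S^{-1}$, we get \eqref{band}.

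\textbf{Fact 2:} If $\mu(G)>0$, then $u(\omega)=\sup\{\phi_n(\omega):n\ge1,\ S^n\omega\in G\}$ equals $+\infty$ a.e. The same holds with $n\le-1$.

Indeed, $u>-\infty$ a.e.\ and $u\ge\phi+u\circ S$. So if the claim fails, $u$ is finite a.e.\ by ergodicity. The ergodic averages of $\psi=u-u\circ S-\phi\ge0$ then tend to $0$ in measure. Hence $\psi=0$ and $\phi$ is a coboundary, a contradiction. For $n\le-1$ apply this to $S^{-1}$ and $\phi_{-1}$.

Now let $\ell(\omega)=\liminf_N\frac1N\#\{|n|\le N:\phi_n(\omega)<0\}$. By \eqref{band}, the threshold $0$ may be replaced by any real number. So $\ell$ is invariant, hence a.e.\ constant, and we must prove that it vanishes. Suppose that $\ell>3\eta>0$. Choose $N_0$ so that the set
\[
G_0=\big\{\omega:\ \#\{|n|\le N:\phi_n(\omega)<0\}\ge3\eta N\text{ for all }N\ge N_0\big\}
\]
has measure greater than $1-\eta$. By the ergodic theorem there are $N_1\ge N_0$, $M>0$ and a set $G_1\subseteq G_0$ of positive measure such that every $\omega\in G_1$ has two properties:
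\begin{itemize}
\item for $N\ge N_1$, each of $[0,N]$ and $[-N,0]$ contains at most $\eta N$ integers $n$ with $S^n\omega\notin G_0$;
\item $|\phi_n(\omega)|\le M$ for $|n|\le N_1$.
\end{itemize}
By Fact 2 there are $\omega\in G_1$ and $b<0<b'$ such that $S^b\omega,S^{b'}\omega\in G_1$ and $\phi_b(\omega),\phi_{b'}(\omega)>M$. Let $a$ minimize $\phi_n(\omega)$ among those $n\in[b,b']$ for which $S^n\omega\in G_0$. Since $0$ is such an integer, $\phi_a(\omega)\le0$. The second property, at $S^b\omega$ and $S^{b'}\omega$, now gives $d=\min(a-b,b'-a)>N_1$.

The interval $[a-d,a+d]$ lies in $[b,b']$ and has $b$ or $b'$ as an endpoint. As $S^a\omega\in G_0$, it contains at least $3\eta d$ integers $n$ with $\phi_n(\omega)<\phi_a(\omega)$. By minimality, $S^n\omega\notin G_0$ for all of them. But the first property allows at most $2\eta d$ such integers. This contradiction proves \eqref{below}.
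\end{proof}

\subsection{Proof of Theorem \ref{plateau}}

Call $U$ \emph{tame} if there is $x$ such that $R_r(x,U)$ is $IP^*$ for every $r$. Open subsets of a non-tame set are non-tame.

Suppose that $(\lambda_nT^n)_n$ has property $\PBD$. Given $U$, choose $y,\epsilon,x$ such that
\begin{equation}\label{setup}
\begin{gathered}
B(y,2\epsilon)\subseteq U,\qquad \|y\|\ge2\epsilon,\qquad V=B(y,\epsilon),\\
F=N_\lambda(x,V),\qquad \Bd(F)>0.
\end{gathered}
\end{equation}
No $T^nx$ vanishes, so we may put $\gamma(n)=-\log\|T^nx\|$. The increments of $\gamma$ are at least $-\log\|T\|$, and $c_n-\gamma(n)=\log\|\lambda_nT^nx\|$ is bounded on $F$. In particular, $F$ is admissible.

We use the IP Szemer\'edi theorem of Furstenberg and Katznelson \cite{FK} in the following form: if $\Bd(G)>0$ and $r\in\N$, then
\begin{equation}\label{FK}
\big\{k:\Bd\big(G\cap(G-k)\cap\dots\cap(G-rk)\big)>0\big\}\ \text{ is }IP^*.
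\end{equation}

\begin{lemma}\label{tame}
If the set $F$ in \eqref{setup} has plateaus, then $U$ is tame.
\end{lemma}

\begin{proof}
On an $M$-plateau $E$ the numbers $\lambda_b/\lambda_{\min E}$ lie in a fixed compact annulus. Cut this annulus into finitely many small cells and keep the most populated one, as is done for the circle in \cite[Lemma 3.7]{CP}. We obtain sets $E_l\subseteq F$ with $|E_l|\to\infty$, of diameter $O(|E_l|)$, such that
\[
|\lambda_a/\lambda_b-1|<\epsilon/(\|y\|+\epsilon)\qquad(a,b\in E_l).
\]
We may assume that $\min E_{l+1}-\max E_l\to\infty$. The set $G=\bigcup_lE_l$ has positive upper Banach density. Let $k$ belong to the set in \eqref{FK}. For all but finitely many $a\in\bigcap_{j=0}^r(G-jk)$, the numbers $a,\dots,a+rk$ lie in a single $E_l$. Then
\[
T^{jk}(\lambda_aT^ax)=\frac{\lambda_a}{\lambda_{a+jk}}\,\lambda_{a+jk}T^{a+jk}x\in B(y,2\epsilon)\qquad(0\le j\le r).
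\]
Hence $k\in R_r(x,U)$.
\end{proof}

This proves the direct implication in Theorem \ref{plateau}. The converse is immediate, since $R_1(x,U)\ne\emptyset$ implies $\Bd(N_\lambda(x,U))>0$.

For the last assertion, note that adding a bounded sequence to $c$ only changes the constant $M$ of a plateau. So assume \eqref{slow} for one $k$, and let $d=\Bd(F)>0$. Given $L$, put $L'=\lceil2L/d\rceil$ and $I_n=\{n+jk:0\le j<L'\}$. Averaging $|F\cap I_n|$ over intervals realizing $\Bd(F)$ gives
\[
\Bd\{n:|F\cap I_n|\ge L\}\ge d/2.
\]
By \eqref{slow}, $I_n$ is a $1$-plateau for all $n$ outside a set of upper Banach density zero. So $F$ contains arbitrarily distant $1$-plateaus with $L$ elements and diameter at most $3kL/d$. \qed

\subsection{Proof of Theorem \ref{main}: sufficiency of (NL)}

The recurrence in Theorem \ref{main} comes from the following alternative.

\begin{theorem}\label{dichotomy}
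Suppose that $\lambda$ satisfies (NL) and that $(\lambda_nT^n)_n$ has property $\PBD$. Then either every $U$ is tame, or $T$ is hypercyclic and every finite intersection of sets $M_r(U)$ has upper density one.
\end{theorem}

\begin{proof}
Let $U$ be non-tame, and take $y,\epsilon,V,x,F$ and $\gamma$ as in \eqref{setup}. The set $F$ has neither ramps nor plateaus, by Lemmas \ref{ramps} and \ref{tame}. By Lemma \ref{cases}, in a model of $(F,\gamma)$ the function $\phi$ has mean zero and is not a coboundary. Fix $\omega\in A$ which satisfies \eqref{band} and \eqref{below} and whose visits to $A$ have positive density. Take $(n_s)_s$ as in \eqref{corr}. Then $n_s\in F$ for large $s$, and
\begin{equation}\label{ratio}
\frac{\|T^{n_s+m}x\|}{\|T^{n_s}x\|}\longrightarrow e^{-\phi_m(\omega)}\qquad(m\in\Z).
\end{equation}
Given $\eta>0$, choose $M>0$ with $(\|y\|+\epsilon)e^{-M}<\eta$.

\textbf{Fact 3:} For every $r$, and for all $k$ in a set of upper density one, there is $w\in X$ with $T^{rk}w\in V$ and $\|T^{jk}w\|<\eta$ for $0\le j\le2r$, $j\ne r$.

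The number of $k\le N/r$ such that $\phi_{jk}(\omega)\le M$ for some $0<|j|\le r$ is at most $r\,\#\{|n|\le N:\phi_n(\omega)\le M\}$. By \eqref{below}, the remaining integers $k$ form a set of upper density one. For such a $k$, take $a=n_s$ with $s$ large and $w=\lambda_aT^{a-rk}x$, and apply \eqref{ratio}.

\textbf{Fact 4:} For all $k$ in a set of positive density, either there is $v\in V$ with $\|T^kv\|<\eta$, or there is $w$ with $\|w\|<\eta$ and $T^kw\in V$.

By \eqref{band}, the integers $k\geq1$ with $S^k\omega\in A$ and $|\phi_k(\omega)|>M$ have positive density. For such a $k$ and $a=n_s$ with $s$ large, both $a$ and $a+k$ lie in $F$. If $\phi_k(\omega)>M$, take $v=\lambda_aT^ax$. If $\phi_k(\omega)<-M$, take $w=\lambda_{a+k}T^ax$.

We first deduce that
\begin{equation}\label{densone}
M_r(U)\text{ has upper density one for every non-tame }U\text{ and every }r.
\end{equation}
Take $k$ and $w$ from Fact 3 with $\eta=\epsilon/r$, and let $z=\sum_{i=0}^rT^{ik}w$. Superpositions of this kind are the usual device in disjoint hypercyclicity \cite{BP}. For $0\le j\le r$, the vector $T^{jk}z$ is the sum of $T^{rk}w\in V$ and $r$ vectors of norm less than $\eta$. So $T^{jk}z\in U$, which proves \eqref{densone}.

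Next we show that, if $U_1$ and $U_2$ are non-tame, then $U_1\cap T^{-n}U_2\ne\emptyset$ for some $n\geq1$. Let $V_1,V_2$ be the corresponding balls in \eqref{setup}, and let $\eta$ be the smaller radius. A set of upper density one meets every set of positive density. So some $k$ satisfies both Fact 3 for $V_1$, with $r=1$, and Fact 4 for $V_2$. Fact 3 gives $w_1$ and $v_1=T^kw_1\in V_1$ with $\|w_1\|,\|T^kv_1\|<\eta$. There are two cases.
\begin{itemize}
\item There is $w_2$ with $\|w_2\|<\eta$ and $T^kw_2\in V_2$. Then $v_1+w_2\in U_1\cap T^{-k}U_2$.
\item There is $v_2\in V_2$ with $\|T^kv_2\|<\eta$. Then $O=U_2\cap T^{-k}U_1$ contains $v_2+w_1$, and it is non-tame. By \eqref{densone} there are $m>k$ and $z\in O\cap T^{-m}O$. Then $T^kz\in U_1\cap T^{-(m-k)}U_2$.
\end{itemize}

Finally, suppose that a non-tame set $U_0$ exists. Apply the last step to the open subsets of $U_0$. Baire's theorem gives $z\in U_0$ whose orbit is dense in $U_0$. By the theorem of Bourdon and Feldman \cite{BF}, a somewhere dense orbit of an operator is dense, so $z$ is hypercyclic. Given any $U_1,\dots,U_m$, there are therefore an open neighbourhood $O\subseteq U_0$ of $z$ and integers $n_i$ with $T^{n_i}O\subseteq U_i$. Then $M_r(O)\subseteq\bigcap_iM_r(U_i)$. Since $M_r(U)$ decreases with $r$, \eqref{densone} completes the proof.
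\end{proof}

Assume now (NL) and $\PBD$. We claim that some minimal idempotent $p$ contains all the sets $M_r(U)$. If every $U$ is tame, any minimal idempotent will do. Otherwise every finite intersection of these sets contains arbitrarily long intervals. So the sets $-n+M_r(U)$, where $n$, $r$ and $U$ vary, have the finite intersection property, and they belong to an ultrafilter $q$. Every element of the left ideal $\beta\N+q$ contains every $M_r(U)$, and this ideal contains a minimal idempotent.

Property $\PBD$, applied to the open sets $\bigcap_{j=0}^rT^{-jk}U$, gives $M_r(U)=\bigcup_xR_r(x,U)$. If $x$ is a reiteratively hypercyclic vector of the family, then $M_r(U)=R_r(x,U)$. This proves the direct implications in ii) and iii). The converse implications are again immediate. Thus i) implies ii) and iii).

Clearly ii) $\Rightarrow$ iv) $\Rightarrow$ v) and iii) $\Rightarrow$ v). It remains to prove v) $\Rightarrow$ i).

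\section{Families whose operator fails to recur}

Suppose that (NL) fails. By Lemma \ref{ramps}, there are an admissible set $F$ and $0<\delta\le1$ such that $\delta$-ramps of one type occur densely in $F$. Fix $C\ge1$ such that
\[
c_a\ge-Ca,\qquad c_b-c_a\ge-C(b-a)\qquad(a<b\text{ in }F).
\]
We construct $T$ such that $(\lambda_nT^n)_n$ is reiteratively hypercyclic and $M_2(U)=\emptyset$ for $U=B(e_0,1/2)$. Here $(e_n)_{n\ge0}$ is the canonical basis.

The \emph{level} of $l\in\N$ is $i(l)=1+\max\{j:2^j\mid l\}$. Each level is taken infinitely often, and $i(l)\le l$. In both constructions we first fix integers $P_i$. We then choose successively $P_{i(l)}$-separated $\delta$-ramps $F_l\subseteq F$ with $l$ elements and diameter at most $\kappa P_{i(l)}l$. The integer $N_l=\min F_l$ can be taken as large as we wish at each step. Elements of $F_l$ are said to have level $i(l)$. The elements of any given level form a set of positive upper Banach density.

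\subsection{Ascending ramps: a weighted shift}

Let $(y_i)_i$ be a dense sequence in $\ell^1$ with $y_i$ supported in $[0,d_i)$. Choose $P_i\ge d_i$ with $\|y_i\|_1\sum_{m\ge P_i}e^{-\delta m}\le1/i$. We require $N_{l+1}>4N_l$. Put $J_l=(\frac34N_l,\frac54N_l)$ and
\[
v_n=e^{-16C(n-3N_l/4)}\quad(n\in J_l),\qquad v_n=1\quad\Big(n\notin\bigcup_lJ_l\Big).
\]
Let $X$ be the space with norm $\|z\|=\sum_nv_n|z_n|$, which is isometric to $\ell^1$. The backward shift $T$ is bounded on $X$, since $v_n\le e^{16C}v_{n+1}$.

If $z$ and $T^mz$ lie in $U$, with $m\ge1$, then $|z_m|>1/2$ and $v_m|z_m|<1/2$. Hence $m\in\bigcup_lJ_l$. This union never contains both $k$ and $2k$, so $M_2(U)=\emptyset$.

Let $\sigma$ be the forward shift and put $\lambda_0=1$. Let $a=0$, or let $a$ belong to a ramp before $F_l$. If $N_l$ is large enough, then for $b\in F_l$ we have $b\le\frac98N_l$, and $\sigma^{b-a}y_{i(l)}$ is supported in $[\frac78N_l,\frac98N_l]$. On this interval $v_n\le e^{-2CN_l}$. So, for $N_l$ large,
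\begin{equation}\label{tail}
\sum_{b\in F_l}\Big\|\frac{\lambda_a}{\lambda_b}\sigma^{b-a}y_{i(l)}\Big\|\le|\lambda_a|\,l\,\|y_{i(l)}\|_1\,e^{-7CN_l/8}\le2^{-l}.
\end{equation}
We also require $N_{l+1}>\max F_l+d_{i(l)}$. By \eqref{tail}, the series
\[
x=\sum_l\sum_{b\in F_l}\lambda_b^{-1}\sigma^by_{i(l)}
\]
converges. Let $a\in F_l$ have level $i$, and apply $\lambda_aT^a$ to $x$. The terms with $b<a$ vanish, and the term $b=a$ gives $y_i$. The other terms of $F_l$ contribute at most $1/i$, since the ramp is ascending. The later ramps contribute at most $2^{-l}$. Thus $\|\lambda_aT^ax-y_i\|\le1/i+2^{-i}$, and the family is reiteratively hypercyclic.

\subsection{Descending ramps: an operator on $\ell^1$}

In this case we prescribe the orbit in a triangular basis, following the method of Read \cite{Re} and of Bayart and Matheron \cite{BM}.

Put $H=e^{2C}$, $K=H^2$ and $\theta=1/10$. List the polynomials $q_i(t)=\sum_jq_{i,j}t^j$ with coefficients in $\mathbb Q+\sqrt{-1}\,\mathbb Q$, each of them infinitely often. Let $\epsilon_i=1/i$ and $Q_i=1+2\sum_j|q_{i,j}|H^j$. Choose $D_i\in\N$ with $Q_i\le\theta\epsilon_iH^{D_i}$, and put
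\[
d_i=D_i+\deg q_i,\qquad \Gamma_i=Q_iH^{D_i}/\theta,
\]
where $\deg0=0$. Then $1\le\Gamma_i\le\epsilon_iK^{D_i}$. Choose $P_i>3d_i$ with $\epsilon_ie^{\delta P_i}\ge\Gamma_iK^{2d_i}$.

Let $G=\bigcup_lF_l$. Put $\rho_n=H^n$ for $0\le n<\min G$. For larger $n$, let $a$ be the largest element of $G$ not exceeding $n$, let $i$ be its level, and put
\[
\rho_n=\min\{H^n,\ \epsilon_iK^{n-a}/|\lambda_a|\}.
\]
With $i=i(l)$, we take $N_l$ so large that
\[
N_l>3d_i,\qquad N_l-2d_i>3\max F_{l-1}\ \ (l>1),\qquad e^{CN_l}\ge\Gamma_iK^{3d_i},
\]
and that $\rho_n=H^n$ for $N_l-2d_i\le n<N_l$. The last requirement can be met because $K>H$.

\textbf{Fact 5:} If $a\in G$ has level $i$, then
\begin{align}
\rho_{a+m}&=\epsilon_iK^m/|\lambda_a| &&\text{for }0\le m\le3d_i,\label{rho1}\\
\rho_n&\ge\Gamma_i/|\lambda_a| &&\text{for }n\in[a-2d_i,a)\cup[a+D_i,3a].\label{rho2}
\end{align}

The element of $G$ following $a$ exceeds $a+3d_i$, and $K^{3d_i}e^{Ca}\le H^a$. This gives \eqref{rho1}. For \eqref{rho2}, note first that $H^n\ge H^{a-2d_i}\ge\Gamma_ie^{Ca}\ge\Gamma_i/|\lambda_a|$. This settles the case where $n<a$ and $a$ is the first element of its ramp. In all other cases the largest $b\in G$ not exceeding $n$ lies in the same ramp as $a$. We must then show that $\epsilon_iK^{n-b}|\lambda_a/\lambda_b|\ge\Gamma_i$.
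\begin{itemize}
\item If $b=a$, the left side is at least $\epsilon_iK^{D_i}$.
\item If $b>a$, it is at least $\epsilon_ie^{\delta P_i}$, since the ramp is descending.
\item If $b<a$, it is at least $\epsilon_iK^{a-b-2d_i}e^{-C(a-b)}\ge\epsilon_iK^{-2d_i}e^{3CP_i}$.
\end{itemize}
Each of these is at least $\Gamma_i$, and Fact 5 is proved.

It follows that $\rho_{n+1}\le K\rho_n$ for all $n$. This is clear if $n+1\notin G$, and Fact 5 gives $\rho_a\le\rho_{a-1}$ for $a\in G$.

The \emph{zone} of an element $a$ of level $i$ is $[a,a+D_i)$. No zone meets $[a-2d_i,a)$. Define recursively
\[
x_n=\rho_ne_n+s_n,
\]
where $s_n=0$ outside the zones and
\[
s_{a+m}=\lambda_a^{-1}\sum_jq_{i,j}\,x_{m+j}\qquad(0\le m<D_i).
\]
The indices $m+j$ are smaller than $d_i<a$. So the recursion is legitimate, and $s_{a+m}$ is supported in $[0,d_i)$. The vectors $x_n$ form an algebraic basis of $c_{00}$, and we define $T$ on $c_{00}$ by $Tx_n=x_{n+1}$. Thus $s_{a+m}=\lambda_a^{-1}q_i(T)x_m$. By induction on $n$,
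\begin{equation}\label{bounds}
\|x_n\|\le2H^n,\qquad \|q_i(T)x_m\|\le Q_iH^m,\qquad \|s_{a+m}\|\le\theta\Gamma_i/|\lambda_a|\le H^a.
\end{equation}

Fix $k\ge1$. Call a zone of level $i$ \emph{high} if $d_i\ge k$, and \emph{low} otherwise. Let $s_n'=s_n$ if $n$ is in a high zone and $s_n'=0$ otherwise, and put $s_n''=s_n-s_n'$. Each $s''_n$ is supported in $[0,k)$. Define
\[
\tau_n=\max\{\rho_{n+jk}:\ j\in\{0,1,2\},\ n+jk\ge k\}.
\]

\textbf{Fact 6:} For all $n\ge0$ and $j=1,2$,
\[
\|s'_{n+jk}-T^{jk}s'_n\|\le\theta\tau_n,\qquad \|s''_{n+k}\|\le\theta\tau_n.
\]

The first difference vanishes if $n$ and $n+jk$ lie in the same high zone, or if neither lies in a high zone. Two cases remain. In both, $a$ has level $i$ and $jk\le2d_i$.
\begin{itemize}
\item $n+jk$ lies in the high zone of $a$ and $n$ does not. Then $n\in[a-2d_i,a)$, so $s'_n=0$ and $n\ge k$. By \eqref{bounds} and \eqref{rho2}, $\|s'_{n+jk}\|\le\theta\rho_n$.
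\item $n$ lies in the high zone of $a$ and $n+jk=a+m$ does not. Then $D_i\le m\le3d_i$ and $s'_{n+jk}=0$. By \eqref{bounds} and \eqref{rho1},
\[
\|T^{jk}s'_n\|\le Q_iH^m/|\lambda_a|\le\theta\epsilon_iK^m/|\lambda_a|=\theta\rho_{n+jk}.
\]
\end{itemize}
For the second estimate, let $n+k$ lie in the low zone of $a$. Then $D_i<k<a+D_i$, so $n+2k\in[a+D_i,3a]$. Hence $\|s''_{n+k}\|\le\theta\rho_{n+2k}$ by \eqref{bounds} and \eqref{rho2}. This proves Fact 6.

For $k=1$ all zones are high. We have $\rho_nTe_n=\rho_{n+1}e_{n+1}+s_{n+1}-Ts_n$, so Fact 6 gives $\|Te_n\|\le K+\theta K^2$. Thus $T$ extends to a bounded operator on $\ell^1$. For $a$ of level $i$,
\[
\|\lambda_aT^ax_0-q_i(T)x_0\|=|\lambda_a|\rho_a=\epsilon_i.
\]
The vectors $q_i(T)x_0$ are dense, so $(\lambda_nT^n)_n$ is reiteratively hypercyclic.

Suppose that $k\in M_2(U)$. Then there is $z\in c_{00}$ with $z,T^kz,T^{2k}z\in U$. The vectors $x_n-s'_n$ also form an algebraic basis of $c_{00}$, so we may write $z=\sum_n\zeta_n(x_n-s'_n)$. Then
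\begin{equation}\label{expand}
T^{jk}z=\sum_n\zeta_n\Big(\rho_{n+jk}e_{n+jk}+s''_{n+jk}+\big(s'_{n+jk}-T^{jk}s'_n\big)\Big).
\end{equation}
Put $\Sigma=\sum_n|\zeta_n|\tau_n$. The projection onto the coordinates $\ge k$ annihilates $e_0$ and every $s''_n$. Applying it to \eqref{expand} and using Fact 6, we get
\[
\sum_{n\ge k}|\zeta_n|\rho_n\le\tfrac12,\qquad \sum_{n\ge0}|\zeta_n|\rho_{n+jk}\le\tfrac12+\theta\Sigma\quad(j=1,2).
\]
Adding these gives $\Sigma\le\frac32+2\theta\Sigma$, so $\Sigma\le15/8$. By \eqref{expand} and Fact 6 again, the zeroth coordinate of $T^kz$ has modulus at most $2\theta\Sigma\le3/8$. This contradicts $T^kz\in U$. Hence $M_2(U)=\emptyset$, and the proof of Theorem \ref{main} is complete. \qed

\subsection{Proof of Proposition \ref{example}}

We build a shift with values in $\ell^2$. Each orbit of the family that returns with positive density will be confined to one of a sequence of subspaces, and different subspaces will have disjoint sets of large return times.

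\emph{The operator.} Let $w(n)=e^{\sqrt n}$ for $n\ge0$ and $w(n)=e^n$ for $n<0$. Consider the space of sequences $(v_n)_{n\in\Z}$ in $\ell^2$ with $\sum_nw(n)^2\|v_n\|^2<\infty$. Choose in it a dense sequence of non-zero finitely supported elements $y_i$. Let $E_i\subset\ell^2$ be the span of the coordinates of $y_i$. After small perturbations we may assume that $E_i\cap E_j=\{0\}$ for $i\ne j$. Then there are $\alpha_{ij}>0$ with $\dist(v,E_j)\ge\alpha_{ij}\|v\|$ for $v\in E_i$.

We keep the level function $i(l)$. The next integer of the same level as $l$ is at most $3l$. Put $\sigma_l=4^{-l-2}$. Choose multiples $N_l$ of $2^{l+2}$ with $N_l\ge3/\sigma_{3l}$, and let
\[
I_l=[2^{-l-1}N_l,\,N_l^2]\subset J_l=[2^{-l-2}N_l,\,2N_l^2].
\]
We take $N_l$ so large that $J_l$ lies to the right of $J_{l-1}$, and that
\begin{equation}\label{angle}
e^{\sqrt k}\alpha_{i,i(l)}\ge1\qquad(k\in J_l,\ i\le l,\ i\ne i(l)).
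\end{equation}
Let $\chi$ be the continuous function which equals $2k$ on each $I_l$, vanishes outside the $J_l$, and is affine on the remaining intervals. It is $4$-Lipschitz. Let $\pi_i$ be the orthogonal projection onto $E_i$, and define
\[
\|v\|_n=w(n)\,\big\|v-\pi_{i(l)}v+e^{-\chi(|n|)}\pi_{i(l)}v\big\|\quad\text{if }|n|\in J_l,
\]
and $\|v\|_n=w(n)\|v\|$ otherwise. Let $X$ be the Hilbert space of sequences with $\sum_n\|v_n\|_n^2<\infty$. The $y_i$ are dense in $X$. Consecutive norms are $e^5$-equivalent, so $(Tv)_n=v_{n+1}$ defines an invertible operator on $X$. There are constants $C_i$ such that, for $m\in\Z$,
\begin{equation}\label{orbit}
\begin{aligned}
\|T^{-m}y_i\|&\le C_iw(m)&&\text{always},\\
\|T^{-m}y_i\|&\le C_iw(m)e^{-2|m|}&&\text{if }|m|\in I_l\text{ and }i(l)=i.
\end{aligned}
\end{equation}

\emph{The scalars.} For $n\ge0$ let
\[
g_i(n)=\sum_{i(l)=i}\sigma_l\,(n\bmod N_l).
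\]
Let $G_i$ be the set of $n\ge0$ such that $n\bmod N_l<(1-2^{-l-1})N_l$ for all $l$ of level $i$. It contains at least half of every interval $[0,L)$.

Let $a<b$ be in $G_i$ and put $k=b-a$. The $l$-th term of $g_i(b)-g_i(a)$ equals $\sigma_lk$ if $k<2^{-l-1}N_l$, and its modulus never exceeds $\sigma_lN_l$. Therefore
\begin{equation}\label{sublinear}
|g_i(b)-g_i(a)|\le\sum_l\min\{2^{-l-3}k,\ \sigma_lN_l\},
\end{equation}
and the right side is at most $k/8$ and is $o(k)$. If $k$ lies strictly between $I_l$ and $I_{l'}$, where $l<l'$ are consecutive integers of level $i$, then $\sqrt k>N_l\ge3/\sigma_{l'}$. In that case
\begin{equation}\label{gain}
g_i(b)-g_i(a)\ge\sigma_{l'}k-N_l\ge2\sqrt k.
\end{equation}

Choose $P_i\ge i$ to the right of the first interval $I_l$ of level $i$, so large that $2C_i\sum_{m\ge P_i}e^{-\sqrt m}\le1/i$. Let $G_i'$ consist of every $P_i$-th element of $G_i$, starting with $0$. For $l$ of level $i$ put $F_l=N_l+(G_i'\cap[0,l])$, so that $|F_l|\ge l/(2P_i)$. Define
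\[
\lambda_b=\exp\big(2N_l+g_i(b-N_l)\big)\quad(b\in F_l),\qquad \lambda_b=e^{-b^2}\quad\Big(b\notin\bigcup_lF_l\Big).
\]

An admissible set has only finitely many elements outside $\bigcup_lF_l$. The blocks $F_l$ of level greater than $m$ together have upper Banach density at most $1/m$. Hence
\begin{equation}\label{onelevel}
\begin{gathered}
\text{every admissible set meets the blocks of some single level}\\
\text{in a set of positive upper Banach density.}
\end{gathered}
\end{equation}
The gaps between blocks tend to infinity. By \eqref{sublinear}, a subset of a block on which $\lambda$ is lacunary has $o(L)$ elements in each interval of length $L$. Thus $\lambda$ satisfies (NL).

\emph{Property $\PBD$.} Let $Y_i$ be the union of the blocks $F_l$ of level $i$ with $l\ge P_i$. It is $P_i$-separated and $\Bd(Y_i)>0$. The series $z_i=\sum_{b\in Y_i}\lambda_b^{-1}T^{-b}y_i$ converges by \eqref{orbit}. For distinct $a,b\in Y_i$ and $k=|b-a|$ we claim that
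\[
\frac{\lambda_a}{\lambda_b}\,\|T^{a-b}y_i\|\le C_ie^{-\sqrt k}.
\]
Indeed, by \eqref{orbit}, \eqref{sublinear} and \eqref{gain}, the left side divided by $C_i$ has the following bounds.
\begin{itemize}
\item If $a,b$ are in the same block and $b<a$, it is at most $e^{k/8-k}$.
\item If they are in the same block and $b>a$, it is at most $e^{k/8+\sqrt k-2k}$ when $k$ lies in an interval $I_l$ of level $i$, and at most $e^{-2\sqrt k+\sqrt k}$ otherwise.
\item If they are in different blocks, the later being $F_l$, then $\frac9{10}N_l\le k\le\frac{11}{10}N_l$, so $k\in I_l$. The bound is $e^{7k/3-3k}$ if $b<a$, and $e^{\sqrt k-2k}$ if $b>a$.
\end{itemize}
Summing over $b$ gives $\|\lambda_aT^az_i-y_i\|\le1/i$ for all $a\in Y_i$. So $(\lambda_nT^n)_n$ has property $\PBD$.

\emph{Failure of $\D$-recurrence.} Suppose that $T$ is topologically $\D$-recurrent with respect to $\lambda$, with idempotent $p$. Let $h\in\ell^2$ be a unit vector. Let $U$ be the ball of radius $1/2$ about the sequence which equals $h$ at index $0$ and vanishes elsewhere. Take $x=(x_m)_m$ with $R_1(x,U)\in p$.

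The set $N_\lambda(x,U)$ is admissible, as in \eqref{setup}. By \eqref{onelevel}, it contains infinitely many elements $a\in F_l$ of one level $i$. For fixed $m$ and large $l$ we have $a-m\in J_l$, and so
\[
\tfrac32\ge\|\lambda_aT^ax\|\ge e^{2N_l}\|x_m\|_{m-a}\ge e^{2N_l+m-a}\dist(x_m,E_i).
\]
Letting $l\to\infty$, we see that $x_m\in E_i$ for all $m$. In particular $\dist(h,E_i)<1/2$.

If $k\in R_1(x,U)$, there is $z$ with all coordinates in $E_i$ such that $z,T^kz\in U$. Its $k$-th coordinate $v$ satisfies $\|v\|_k<1/2<\|v\|$. Put $K_i=\bigcup_{i(l)=i}J_l$. By \eqref{angle}, we have $\|v\|_k\ge\|v\|$ for all $v\in E_i$ and all large $k\notin K_i$. So $R_1(x,U)\setminus K_i$ is finite, and $K_i\cap\N\in p$.

Now repeat the argument with a unit vector $h\perp E_i$. It gives $K_j\cap\N\in p$ for some $j\ne i$. This is impossible, since $K_i$ and $K_j$ are disjoint. \qed

\begin{question}\label{question}
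For which sequences $\lambda$ does Theorem \ref{puig}(a) hold for all $T$, with one vector $x$ for each $U$? By Theorems \ref{main} and \ref{plateau} and Proposition \ref{example}, they form a proper subclass of the sequences satisfying (NL), and this subclass contains every sequence whose admissible sets have plateaus.
\end{question}

\begin{thebibliography}{99}

\bibitem{At} G. Atkinson, \emph{Recurrence of co-cycles and random walks}, J. London Math. Soc. (2) 13 (1976), 486--488.

\bibitem{BM} F. Bayart and \'E. Matheron, \emph{(Non-)weakly mixing operators and hypercyclicity sets}, Ann. Inst. Fourier 59 (2009), 1--35.

\bibitem{BP} J. B\`es and A. Peris, \emph{Disjointness in hypercyclicity}, J. Math. Anal. Appl. 336 (2007), 297--315.

\bibitem{BF} P. S. Bourdon and N. S. Feldman, \emph{Somewhere dense orbits are everywhere dense}, Indiana Univ. Math. J. 52 (2003), 811--819.

\bibitem{CM} R. Cardeccia and S. Muro, \emph{Multiple recurrence and hypercyclicity}, arXiv:2104.15033.

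\bibitem{CP} G. Costakis and I. Parissis, \emph{Szemer\'edi's theorem, frequent hypercyclicity and multiple recurrence}, Math. Scand. 110 (2012), 251--272.

\bibitem{Fu} H. Furstenberg, \emph{Recurrence in Ergodic Theory and Combinatorial Number Theory}, Princeton University Press, 1981.

\bibitem{FK} H. Furstenberg and Y. Katznelson, \emph{An ergodic Szemer\'edi theorem for IP-systems and combinatorial theory}, J. Analyse Math. 45 (1985), 117--168.

\bibitem{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v{C}ech Compactification}, de Gruyter, 1998.

\bibitem{LRY} J. Li, Y. Ruan and Y. Yang, \emph{Weighted recurrence for linear operators}, arXiv:2612.05347.

\bibitem{Puig} Y. Puig, \emph{Linear dynamics and recurrence properties defined via essential idempotents of $\beta\N$}, Ergodic Theory Dynam. Systems 38 (2018); arXiv:1411.7729.

\bibitem{Re} C. J. Read, \emph{A solution to the invariant subspace problem on the space $\ell_1$}, Bull. London Math. Soc. 17 (1985), 305--317.

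\bibitem{Sc} K. Schmidt, \emph{Cocycles on Ergodic Transformation Groups}, Macmillan, Delhi, 1977.

\end{thebibliography}

\end{document}
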